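\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{theoremint}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hM}{\widehat M}
\newcommand{\e}{\epsilon}

\begin{document}

\title[BHE $3$-folds via a second order system]
{Regular Bismut Hermitian--Einstein $3$-folds and $Z$-extremal
desingularizations via a second order system}
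\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence of the regular Bismut
Hermitian--Einstein $3$-folds found by Apostolov, Lahdili, Lee and Rochon,
and of their desingularization theorem for $Z$-extremal K\"ahler orbifolds.
The non-local sixth order equation is replaced by a triangular system of four
second order equations, which is solved by an energy estimate in ordinary
Sobolev spaces. Positivity of the scalar curvature comes from the same
estimate. We also correct the diffeomorphism types of two of the examples.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A Hermitian metric is \emph{Bismut Hermitian--Einstein} (BHE) if it is
pluriclosed and its Bismut--Ricci form vanishes. A compact non-K\"ahler BHE
$3$-fold $N$ carries two canonical holomorphic Killing fields $V,JV$
\cite{ABLS}, and is called \emph{regular} if they generate a free action of a
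$2$-torus. The quotient is then a complex surface with a K\"ahler form $\omega$
and a closed primitive $(1,1)$-form $\theta$ such that
\begin{equation}\label{box}
\tfrac12\,dd^cR\wedge\omega=\rho^2+\theta^2,\qquad R>0,
\end{equation}
where $\rho$ is the Ricci form and $R$ the scalar curvature of $\omega$.

Inhomogeneous BHE structures on $S^3\times S^3$ are constructed in
\cite{ALL,PR}, and Streets \cite{Streets} has listed the possible topologies in
the regular case. The first regular examples not covered by a Lie group are due
to Apostolov, Lahdili, Lee and Rochon. Our aim is a simpler proof of their main
theorem \cite[Theorem~3]{ALLR}, whose correct form is the following.

\begin{theoremint}\label{thm:main}
There are regular non-K\"ahler BHE structures on
\begin{itemize}
\item[(a)] $N=4(S^2\times S^4)\,\sharp\,5(S^3\times S^3)$, with $h^{1,1}_{\rm BC}(N)=6$;
\item[(b)] $N=6(S^2\times S^4)\,\sharp\,7(S^3\times S^3)$, with $h^{1,1}_{\rm BC}(N)=8$;
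\item[(c)] $N=S^1\times 9(S^2\times S^3)$, with $h^{1,1}_{\rm BC}(N)=10$.
\end{itemize}
\end{theoremint}

Here $kN'$ is the connected sum of $k$ copies of $N'$. The base surfaces and
the Bott--Chern numbers are those of \cite{ALLR}. In that paper, however, the
manifolds in (a) and (b) are given as
$3(S^2\times S^4)\,\sharp\,4(S^3\times S^3)$ and
$5(S^2\times S^4)\,\sharp\,6(S^3\times S^3)$. This is a miscount:
Remark~\ref{r:count} shows that those two statements are false as printed, and
that the construction of \cite{ALLR} yields the manifolds above. Whether the
two manifolds named in \cite{ALLR} carry regular BHE structures with other
Bott--Chern numbers is decided neither there nor here.

\subsection{General approach}
Let $(M,\omega)$ be a compact K\"ahler orbifold of dimension $m\ge2$, let
$\beta$ be a real $(1,1)$-class with $\beta\cdot[\omega]^{m-1}=0$, and let
$\theta$ be the harmonic form in $2\pi\beta$. Following \cite{ALL}, put
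\[
\cZ^\beta(\omega)=\Delta R+\tfrac12R^2-\|{\rm Rc}\|^2-\|\theta\|^2,
\]
with $\Delta\ge 0$ and tensor norms. For $m=2$, the equation in \eqref{box} is
$\cZ^\beta(\omega)=0$. As a function of the K\"ahler potential, $\cZ^\beta$ is
non-local and of order six. We avoid using it in this form.

Write $dd^c=2i\partial\bar\partial$ and $\omega^{[j]}=\omega^j/j!$. Every
volume form $\nu$ has a Ricci form $\rho$, and replacing $\nu$ by $e^{-2f}\nu$
adds $dd^cf$ to $\rho$. The volume form $\nu$, the scalar curvature $R$, the
closed $(1,1)$-form $\theta\in2\pi\beta$ and $\cZ=\cZ^\beta(\omega)$ are
characterized by
\begin{equation}\label{system}
\begin{gathered}
\omega^{[m]}=\nu,\qquad
\rho\wedge\omega^{[m-1]}=\tfrac12R\,\nu,\qquad
\theta\wedge\omega^{[m-1]}=0,\\
dd^cR\wedge\omega^{[m-1]}-2(\rho^2+\theta^2)\wedge\omega^{[m-2]}=-\cZ\,\nu .
\end{gathered}
\end{equation}
We treat $\omega,\nu,\theta,R$ as \emph{independent} unknowns, each described by
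one function. Then \eqref{system} is a second order differential system. Its
linearization is triangular to leading order, with the Laplacian on the
diagonal, and its leading terms are divergences.

\subsection{The desingularization theorem}\label{ss:setting}
Let $(M,\omega_0)$ have only isolated singular points, and write
$\nu_0,\rho_0,R_0,\theta_0,\cZ_0$ for the associated quantities. Let $K$ be a
compact group of holomorphic isometries preserving $\theta_0$. Let
$\T\subset K$ be a central torus, possibly trivial, whose action is Hamiltonian.
Denote by $\cP$ the space of functions $h$ with $dh=-\iota_{\xi_h}\omega_0$ for
some $\xi_h\in{\rm Lie}(\T)$; it contains the constants. We assume that
$\omega_0$ is \emph{$\cZ^\beta$-extremal}, i.e.\ $\cZ_0\in\cP$. We call
$\omega_0$ \emph{nondegenerate} if, on $K$-invariant functions, the operator
\[
\bbS\varphi=\frac{d}{dt}\Big|_{t=0}\cZ^\beta(\omega_0+t\,dd^c\varphi)
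-d^c\varphi(\xi_{\cZ_0})
\]
is symmetric with kernel $\cP$.

At each singular point $p$, fix a chart $z\in\C^m/\Gamma_p$ in which
$\omega_0(p)$ equals $\omega_e:=dd^c|z|^2/4$. Fix also a resolution
$X_p\to\C^m/\Gamma_p$, with coordinate $w$, and a Ricci-flat K\"ahler metric
$\omega_p$ on $X_p$ which is asymptotically locally Euclidean (ALE): near
infinity,
\begin{equation}\label{ale}
\omega_p=\omega_e+dd^c\psi_p,\qquad \nabla^j\psi_p=O(|w|^{2-2m-j}).
\end{equation}
We require these data to be $K$-equivariant, with $K$ acting by unitary maps
between the charts. As is implicit in \cite{ALLR}, dilations are understood to
lift to $X_p$. Inserting the $X_p$ gives a resolution $\pi:\hM\to M$, and we put
$\hat\beta=\pi^*\beta$.

\begin{theoremint}\label{thm:gluing}
Suppose that $R_0>0$ and that $\omega_0$ is nondegenerate. For all small
$\e>0$, the class $\pi^*[\omega_0]+\e^2\sum_p[\omega_p]$ contains a
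$K$-invariant K\"ahler metric $\hat\omega_\e$ of positive scalar curvature for
which $\cZ^{\hat\beta}(\hat\omega_\e)$ is a Hamiltonian of an element of
${\rm Lie}(\T)$. The family $\hat\omega_\e$ is polyhomogeneous as $\e\to0$, and
converges smoothly to $\omega_0$ on compact sets away from the exceptional
locus.
\end{theoremint}

If $K=\T$ is a maximal torus of the reduced automorphism group and $R_0>0$,
then $\omega_0$ is nondegenerate. Indeed, by \cite[\S7]{ALL}, $\bbS$ is
self-adjoint and vanishes on $\cP$, and $-\int\varphi\,\bbS\varphi$ dominates
a positive multiple of $\int R_0|\nabla^-d\varphi|^2$, where $\nabla^-d\varphi$
is the $J$-anti-invariant Hessian. So a function in the kernel is a
$\T$-invariant Killing potential, and lies in $\cP$ by maximality. Hence
Theorem~\ref{thm:gluing} contains the Desingularization Theorem
\cite[Theorem~4]{ALLR} (see Remark~\ref{r:decay} for the decay rate). For
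Theorem~\ref{thm:main} we check nondegeneracy by hand. We do not treat the
blowing-up theorem of \cite{ALLR}, whose models are not Ricci-flat.

\subsection{Relation to earlier work}
Theorem~\ref{thm:gluing} is an analogue of a theorem of Arezzo--Pacard
\cite{AP}. The proof in \cite{ALLR} inverts a sixth order pseudodifferential
operator in the surgery calculus of \cite{MM}, with separate arguments for
$m=2$, $m=3$ and $m>3$. It needs a formal solution to infinite order before
the fixed point argument, and a further analysis for the sign of $R$. Our
existence proof is the same in all dimensions and needs none of these steps.
The ordinary Laplacian is the only model operator, and $R>0$ is immediate
because $R$ is one of the unknowns.

Several ideas are borrowed. The three orbifolds and the use of their symmetries
come from \cite{ALLR}, which follows Rollin--Singer \cite{RS}. Treating the
volume form as an unknown is how Chen--Cheng \cite{CC} split the constant
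scalar curvature equation. Combining a global $L^2$ estimate with interior
estimates at the scale of the bubble goes back to Joyce
\cite[Ch.~11]{Joyce}; see also Donaldson's $L^2$ treatment of the Kummer
construction \cite{Don}. The kernel is absorbed as in Sz\'ekelyhidi \cite{Sz}.
The formal expansion in the last section follows the usual scheme, as in
\cite{ALLR,SS}. What we add is the use of \eqref{system} for gluing, and the
norms \eqref{norms} adapted to its triangular form.

\subsection{Outline}
Sections~\ref{s:surfaces} and~\ref{s:bhe} derive Theorem~\ref{thm:main} from the
existence part of Theorem~\ref{thm:gluing}, which is proved in
Section~\ref{s:gluing}. Section~\ref{s:phg} proves polyhomogeneity. A reader
interested only in Theorem~\ref{thm:main} can take $m=2$ and $\T$ trivial, and
omit Section~\ref{s:phg}.

\section{Examples of K\"ahler surfaces with $\cZ^\beta=0$}\label{s:surfaces}

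Let $D\cong\Z_2^2$ be the group of maps $\zeta\mapsto\pm\zeta^{\pm1}$ of
$\PP^1$, and let $\iota(\zeta)=-\zeta$. We consider
$M=(\Sigma\times\PP^1)/G$ with the group $K=\widetilde K/G$ and trivial $\T$,
in the following cases.
\[
\begin{array}{c|c|c|c|c}
\Sigma&\kappa&\widetilde K&G&\ell\\ \hline
\PP^1&1&D\times D&\langle(\iota,\iota)\rangle&4\\
\PP^1&1&D\times D&\text{the diagonal }D&6\\
\text{an elliptic curve}&0&\{\pm1\}\times D&\langle(-1,\iota)\rangle&8
\end{array}
\]
In each case $M$ has $\ell$ singular points, all of type $\C^2/\{\pm1\}$. Let
$\sigma_1,\sigma_2$ be the area forms of invariant metrics of Gauss curvature
$\kappa$ and $1$ on the two factors, and put
\[
\omega_0=\sigma_1+\sigma_2,\qquad \theta_0=\kappa(\sigma_1-\sigma_2).
\]
Then $\rho_0=\kappa\sigma_1+\sigma_2$, $R_0=2+2\kappa$ and
$\rho_0^2+\theta_0^2=0$. Thus $\cZ_0=0$.

\begin{lemma}\label{l:nondeg}
In all three cases $\omega_0$ is nondegenerate.
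\end{lemma}

\begin{proof}
The $\widetilde K$-invariant functions have a basis of joint eigenfunctions of
the Laplacians of the two factors. Let $\varphi$ be one of them, with
eigenvalues $\lambda,\mu$, and suppose that $s=\lambda+\mu>0$. Then
$dd^c\varphi\wedge\sigma_2=-\lambda\varphi\,\nu_0$ and
$dd^c\varphi\wedge\sigma_1=-\mu\varphi\,\nu_0$. Write the first variations of
$\nu,\rho,\theta,R$ in the direction $dd^c\varphi$ as
$-2f\nu_0,\,dd^cf,\,dd^cv,\,u$. The first three equations of \eqref{system} give
\[
f=\frac s2\,\varphi,\qquad u=(2\kappa\lambda+2\mu-s^2)\,\varphi,\qquad
v=\frac{\kappa(\lambda-\mu)}{s}\,\varphi .
\]
Since $\kappa^2=\kappa$, the fourth gives
\[
-\bbS\varphi=-su+4(\lambda+\kappa\mu)f-4\kappa(\lambda-\mu)v
=\frac1s\bigl(s^2-2\kappa(\lambda-\mu)\bigr)\bigl(s^2+2(\lambda-\mu)\bigr)\varphi .
\]
In particular $\bbS$ is symmetric. The first bracket can vanish only if
$\kappa=1$ and $0<\lambda\le2$, and the second only if $0<\mu\le2$. But $D$
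consists of the half-turns about three orthogonal axes and the identity, so it
fixes no first spherical harmonic. Its invariant eigenfunctions on $\PP^1$
therefore have eigenvalue $0$ or at least $6$. Hence the kernel of $\bbS$
consists of the constants.
\end{proof}

\begin{proposition}\label{p:surfaces}
The minimal resolution $S$ of $M$ is simply connected, has
$b_2(S)=h^{1,1}(S)=\ell+2$, and carries a solution of \eqref{box}. The class
$\hat\beta=[\theta]/2\pi$ is rational. It is non-zero for $\ell=4,6$ and zero
for $\ell=8$.
\end{proposition}

\begin{proof}
The map $S\to\Sigma/G\cong\PP^1$ has general fibre $\PP^1$, so $S$ is a rational
surface. Its second cohomology is spanned by the classes of $\sigma_1,\sigma_2$
and of the $\ell$ exceptional curves, and these are independent. The class
$\beta=[\theta_0]/2\pi$ is rational, and $\beta^2\neq0$ when $\kappa=1$.

The Eguchi--Hanson metric \cite{EH} on $\mathcal O_{\PP^1}(-2)$ is
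$U(2)$-invariant and satisfies \eqref{ale}. By Lemma~\ref{l:nondeg} and
Theorem~\ref{thm:gluing}, $S$ has a K\"ahler metric with $R>0$ and $\cZ$
constant. The resolution is crepant, so integrating the last equation of
\eqref{system} gives
\[
\cZ\int_S\nu=2\int_S(\rho^2+\theta^2)=2\int_M(\rho_0^2+\theta_0^2)=0.\qedhere
\]
\end{proof}

\section{Regular BHE $3$-folds: deriving Theorem~\ref{thm:main} from
Theorem~\ref{thm:gluing}}\label{s:bhe}

We use the converse part of \cite[Theorem~1.1]{ABLS}; see also
\cite[\S2.1]{ALL}. Let $(S,\omega,\theta)$ be a compact solution of
\eqref{box}, with metric $g$. Let $N\to S$ be a principal $T^2$-bundle whose
Euler classes span the same subspace of $H^2(S,\R)$ as $c_1(S)$ and $[\theta]$.
Then $N$ has connection forms with $d\eta_1=\theta$ and $d\eta_2=-\rho$, and
$\frac12Rg+\eta_1^2+\eta_2^2$ is a regular non-K\"ahler BHE metric. Its complex
structure makes $N\to S$ a holomorphic principal elliptic bundle.

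The next lemma is a variant of \cite[Proposition~2.21]{ABLS}.

\begin{lemma}\label{l:BC}
If $N\to S$ is a holomorphic principal elliptic bundle over a compact K\"ahler
surface and $b_1(N)\le1$, then $h^{1,1}_{\rm BC}(N)=h^{1,1}(S)$.
\end{lemma}

\begin{proof}
Let $W$ be the holomorphic $(1,0)$-field generating the action. For a closed
$(1,1)$-form $\gamma$, Cartan's formula gives
$\cL_W\cL_{\bar W}\gamma=-\partial\bar\partial(\iota_W\iota_{\bar W}\gamma)$.
Up to a constant, $\cL_W\cL_{\bar W}$ is the Laplacian of the flat torus.
Apply the formula to the convolution of $\gamma$ with the Green function of
the torus. It shows that $\gamma$ is Bott--Chern cohomologous to its average.

If $\gamma$ is invariant, then $\iota_{\bar W}\gamma$ and
$\overline{\iota_W\gamma}$ are closed $(1,0)$-forms. A non-zero closed
$(1,0)$-form and its conjugate are independent in $H^1(N,\C)$. So both forms
vanish, and $\gamma$ is a pull-back from $S$. Finally, if a pull-back equals
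$dd^cF$, then averaging $F$ shows that it is $dd^c$-exact on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S$ from Proposition~\ref{p:surfaces}, and let
$\Lambda=H^2(S,\Z)\cap{\rm span}_\R(c_1(S),\hat\beta)$. This is a direct
summand of $H^2(S,\Z)$. Since $c_1(S)\cdot[\omega]>0=\hat\beta\cdot[\omega]$,
its rank is $2$ for $\ell=4,6$ and $1$ for $\ell=8$. We identify the total
spaces as in \cite{GGP,Streets}.

For $\ell=4,6$, let $N$ have a basis of $\Lambda$ as Euler classes. The homotopy
sequence gives $\pi_1(N)=0$, $H_2(N,\Z)=\Z^\ell$ and
$H^2(N,\Z)=H^2(S,\Z)/\Lambda$. By duality the homology is torsion free, and
$\chi(N)=0$ gives $b_3(N)=2\ell+2$. The tangent bundle is stably the pull-back
of $TS$, and $c_1(S)\in\Lambda$, so $N$ is spin. The intersection form of $S$
is unimodular, so $H^4(S,\Z)=\Lambda\cup H^2(S,\Z)$, which pulls back to zero.
Hence $p_1(N)$ and the cubic form of $N$ vanish. By Wall \cite{Wall}, closed
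simply connected spin $6$-manifolds with torsion free homology are classified
by $H^2$, $b_3$, the cubic form and $p_1$. Therefore
$N\cong\ell(S^2\times S^4)\,\sharp\,(\ell+1)(S^3\times S^3)$.

For $\ell=8$, let $N=S^1\times Y$, where the Euler class of the circle bundle
$Y\to S$ generates $\Lambda$. As above, $Y$ is simply connected and spin, with
$H_2(Y,\Z)=\Z^9$. By Smale's classification \cite{Smale},
$Y\cong9(S^2\times S^3)$.

In each case $N$ carries a regular non-K\"ahler BHE structure, and
$h^{1,1}_{\rm BC}(N)=\ell+2$ by Lemma~\ref{l:BC}.
\end{proof}

\begin{remark}\label{r:count}
For any simply connected regular BHE $3$-fold $N\to S$, the homotopy sequence
gives $b_2(S)=b_2(N)+2$. Hence $h^{1,1}_{\rm BC}(N)\le b_2(N)+2$ by
Lemma~\ref{l:BC}. This excludes the pairs $(b_2,h^{1,1}_{\rm BC})=(3,6)$ and
$(5,8)$ stated in \cite[Theorem~3]{ALLR}. In \cite[\S3]{ALLR}, the second
cohomology of the blow-up of $\PP^1\times\PP^1$ at four points is taken to be
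$\Z^5$ instead of $\Z^6$, and the same shift occurs for six points.
\end{remark}

\section{The gluing construction: existence in Theorem~\ref{thm:gluing}}
\label{s:gluing}

All functions in this section are $K$-invariant, $\e$ is small, and constants
$C$ do not depend on $\e$.

\subsection{The approximate solution}
Rescale $\omega_0$, and rescale the $\omega_p$ by a common factor. This only
reparametrizes $\e$, and lets us assume that the charts contain $\{|z|\le3\}$
and that \eqref{ale} holds for $|w|\ge1$. We identify each chart of $\hM$ with
a part of $X_p$ by $z=\e w$.

The function $\log(\omega_p^m/\omega_e^m)$ is pluriharmonic on
$\C^m\setminus\{0\}$ and tends to $0$ at infinity. It therefore vanishes on every
complex line missing the origin, so that
\begin{equation}\label{volume}
\omega_p^{[m]}=\omega_e^{[m]} .
\end{equation}
In particular, $\omega_e^{[m]}$ extends to a smooth volume form across the
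exceptional locus.

In each chart, choose invariant functions vanishing at $p$ such that
\[
\omega_0=\omega_e+dd^c\varphi_0,\qquad \nu_0=e^{-2f_0}\omega_e^{[m]},\qquad
\theta_0=dd^cv_0,\qquad R_0=R_0(p)+u_0,
\]
with $\varphi_0=O(|z|^3)$. Since $\Gamma_p$ fixes no non-zero covector,
$f_0,v_0,u_0$ are $O(|z|^2)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\e=\chi(|z|/\e)$ and define,
in the charts,
\begin{gather*}
\nu_\e=e^{-2\chi_\e f_0}\omega_e^{[m]},\qquad
\theta_\e=dd^c(\chi_\e v_0),\qquad R_\e=R_0(p)+\chi_\e u_0,\\
\omega_\e=\begin{cases}
\e^2\omega_p+dd^c(\chi_\e\varphi_0),&|z|\le1,\\
\omega_0+dd^c\bigl((1-\chi(|z|))\,\e^2\psi_p(z/\e)\bigr),&|z|\ge2\e .
\end{cases}
\end{gather*}
The two formulas for $\omega_\e$ agree on their overlap. Outside the charts we
keep the orbifold data. The Ricci form $\rho_\e$ of $\nu_\e$ is
$dd^c(\chi_\e f_0)$ in the charts.

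Let $r=\chi_\e|z|+(1-\chi_\e)\e$, extended by a fixed positive function outside
the charts, and let $x=\e/r$. For a positive weight $\varpi$, we write
$\tau=O(\varpi)$ if $|\e^j\nabla^j\tau|\le C_j\varpi$ for all $j$. Then
\begin{equation}\label{compare}
\omega_\e=\e^2\omega_p+O(r)\quad(|z|\le1),\qquad
\omega_\e=\omega_0+O(x^{2m})\quad(|z|\ge2\e).
\end{equation}
At each point, $r\le\sqrt\e$ or $x\le\sqrt\e$. Hence $\omega_\e$ is a K\"ahler
metric, uniformly equivalent to the model in each region, and
$\e^{-2}\omega_\e$ has uniformly bounded geometry. From now on, norms, $\nabla$
and $\Delta$ refer to $\omega_\e$. The quantities
$\nu_\e,\rho_\e,\theta_\e,R_\e,dd^cR_\e$ are $O(1)$, and $R_\e\ge\min R_0$.

The form $\omega_\e$ lies in the class stated in Theorem~\ref{thm:gluing}, and
$\theta_\e\in2\pi\hat\beta$. Near the support of $\theta_\e$, the form
$\omega_\e-\omega_0$ is exact. Hence
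\begin{equation}\label{primitive}
\int_{\hM}\theta_\e\wedge\omega_\e^{[m-1]}
=\int_M\theta_0\wedge\omega_0^{[m-1]}=0 .
\end{equation}

For $h\in\cP$, let $h_\e$ be the $\omega_\e$-Hamiltonian of $\xi_h$ which equals
$h$ outside the charts. It exists because $b_1(X_p)=0$. Adding $dd^cF$ to the
metric, with $F$ invariant, adds $d^cF(\xi_h)$ to the Hamiltonian. It follows
that $h_\e=O(1)$, and that $h_\e-h=O(x^{2m})$ for $|z|\ge2\e$. Fix an
$L^2(\nu_0)$-orthonormal basis $(h^a)$ of $\cP$, and set
\[
\Pi\varphi=\sum_a\Bigl(\int_{\hM}\varphi\,h^a_\e\,\nu_\e\Bigr)h^a\in\cP,\qquad
\bar v=\int_{\hM}v\,\nu_\e .
\]

\subsection{The system}
The unknown is $U=(U_1,U_2,U_3,U_4)=(\varphi,f,v,u)$. Put
\begin{gather*}
\omega=\omega_\e+dd^c\varphi,\quad \nu=e^{-2f}\nu_\e,\quad
\rho=\rho_\e+dd^cf,\quad \theta=\theta_\e+dd^cv,\quad R=R_\e+u,\\
\cZ=h_\e+d^c\varphi(\xi_h),\qquad\text{where }h=\cZ_0+\Pi\varphi .
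\end{gather*}
Thus $\cZ$ is an $\omega$-Hamiltonian of $\xi_h$; for trivial $\T$ it is just a
constant. We identify top degree forms with functions by means of
$\omega_\e^{[m]}$, and define $\cF(U)$ by
\begin{equation}\label{F}
\begin{aligned}
\cF_1&=\omega^{[m]}-\nu,\\
\cF_2&=\rho\wedge\omega^{[m-1]}-\tfrac12R\,\nu,\\
\cF_3&=\theta\wedge\omega^{[m-1]}-\bar v\,\nu,\\
\cF_4&=dd^cR\wedge\omega^{[m-1]}-2(\rho^2+\theta^2)\wedge\omega^{[m-2]}+\cZ\,\nu .
\end{aligned}
\end{equation}
If $\cF(U)=0$, then integrating $\cF_3$ and using \eqref{primitive} gives
$\bar v=0$. So \eqref{system} holds.

\begin{lemma}\label{l:error}
We have $\cF_1(0)=O(rx^{2m})$, and $\cF_i(0)=O(x^{2m})$ for $i=2,3,4$.
\end{lemma}

\begin{proof}
Where $|z|\le2\e$, all terms are $O(1)$, and $\cF_1(0)=O(\e)$ by
\eqref{volume} and \eqref{compare}. Elsewhere the data differ from the orbifold
solution only through $\gamma=\omega_\e-\omega_0$ and $(\cZ_0)_\e-\cZ_0$, which
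are $O(x^{2m})$. It remains to gain a factor $r$ in $\cF_1(0)$ where
$2\e\le|z|\le1$. There, by \eqref{volume},
\[
\cF_1(0)=\bigl((\omega_0+\gamma)^{[m]}-\omega_0^{[m]}\bigr)
-\bigl((\omega_e+\gamma)^{[m]}-\omega_e^{[m]}\bigr),
\]
and $\omega_0-\omega_e=O(r)$.
\end{proof}

The linearization $L$ of $\cF$ at $0$ has the form
\begin{equation}\label{L}
(LU)_i=\omega_\e^{[m-1]}\wedge dd^cU_i+\sum_{j<i}\Theta_{ij}\wedge dd^cU_j+B_iU .
\end{equation}
The $\Theta_{ij}$ are polynomials in $\omega_\e,\rho_\e,\theta_\e,dd^cR_\e$, so
they are \emph{closed} forms and are $O(1)$. The term $B_iU$ is linear in $U$,
$d\varphi$, $\bar v$ and the coefficients of $\Pi\varphi$, with $O(1)$
coefficients. The operator $L$ is elliptic. It has index zero, being a compact
perturbation of an invertible triangular operator with $-\Delta-1$ on the
diagonal. The same applies to the operator $L_0$ defined on $M$ by the orbifold
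data.

\begin{lemma}\label{l:L0}
$L_0$ is invertible on smooth invariant functions.
\end{lemma}

\begin{proof}
Let $L_0U=0$. Integrating the third equation gives $\bar v=0$. The first three
equations now say that $-2f\nu_0$, $u$ and $dd^cv$ are the first variations of
$\nu$, $R$ and $\theta$ in the direction $dd^c\varphi$. The fourth then reads
$\bbS\varphi=\Pi\varphi$, where $\Pi$ is the orthogonal projection onto $\cP$.
By nondegeneracy the image of $\bbS$ is orthogonal to $\cP$, so both sides
vanish. Thus $\varphi\in\cP\cap\cP^\perp=0$, and then $f=u=v=0$.
\end{proof}

\subsection{Analytic preliminaries}
Fix an integer $k\ge m+1$. Let $q=\frac{2m}{m+1}$, so that its conjugate
$q'=\frac{2m}{m-1}$ is the Sobolev exponent. For a differential form $\tau$ put
\[
[\tau]_2=\e^{-m}\|\tau\|_{L^2},\qquad
[\tau]_q=\e^{-m-1}\|\tau\|_{L^q},\qquad
\|\tau\|=\sum_{j\le k}[\e^j\nabla^j\tau]_2 .
\]
These are the ordinary $L^2$, $L^q$ and $W^{k,2}$ norms for the metric
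$\e^{-2}\omega_\e$, up to the power of $\e$ given by the degree of $\tau$.
That metric has bounded geometry, $k>m$, and $L^1\cap L^2\subset L^q$. Hence
\begin{equation}\label{algebra}
\sup|\tau|\le C\|\tau\|,\qquad
\|\tau\wedge\tau'\|+[\tau\wedge\tau']_q\le C\|\tau\|\,\|\tau'\|,
\end{equation}
and multiplication by an $O(1)$ coefficient is uniformly bounded. Moreover,
$\bar v$ and the coefficients of $\Pi\varphi$, viewed as constant functions,
have norm at most $C\|U\|$.

\begin{lemma}\label{l:uniform}
For every function $F$ on $\hM$,
\begin{itemize}
\item[(a)] $\|dd^cF\|\le C\|\Delta F\|$;
\item[(b)] $\|F\|\le C([F]_2+\e^2\|\Delta F\|)$ and
$\|dF\|\le C([dF]_2+\e\|\Delta F\|)$;
\item[(c)] $\|F\|_{L^{q'}}\le C\|F\|_{W^{1,2}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma=dd^cF$. The identity $\int\gamma^2\wedge\omega_\e^{[m-2]}=0$ gives
$[\gamma]_2=[\Delta F]_2$. Also $d\gamma=0$ and $d^*\gamma=d^c\Delta F$. Summing
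the interior estimates for $d+d^*$ over unit balls of $\e^{-2}\omega_\e$ gives
(a). The same summation for $\Delta$ acting on $F$, and for $d+d^*$ acting on
$dF$, gives (b).

For (c), split $F$ using $\chi(2|z|)$ and use \eqref{compare}. On the inner
pieces apply the scale invariant inequality
$\|F\|_{L^{q'}}\le C\|dF\|_{L^2}$, valid for compactly supported functions on
an ALE manifold. On the outer piece apply the Sobolev inequality of $M$.
\end{proof}

\subsection{Linear analysis}

\begin{lemma}\label{l:energy}
$\|U\|_{W^{1,2}}\le C\|LU\|_{L^q}$.
\end{lemma}

\begin{proof}
Multiply \eqref{L} by $U_i$ and integrate by parts, using $d\Theta_{ij}=0$. With
Lemma~\ref{l:uniform}(c) this gives
\[
\|dU_i\|^2_{L^2}\le C\|dU_i\|_{L^2}\sum_{j<i}\|dU_j\|_{L^2}
+C\|U\|_{W^{1,2}}\bigl(\|U\|_{L^2}+\|LU\|_{L^q}\bigr).
\]
By induction on $i$, we obtain
$\|U\|_{W^{1,2}}\le C(\|U\|_{L^2}+\|LU\|_{L^q})$.

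If the lemma fails, there are therefore $\e_n\to0$ and $U^n$, bounded in
$W^{1,2}$, with $\|U^n\|_{L^2}=1$ and $\|LU^n\|_{L^q}\to0$. Away from the
singular points, a subsequence converges weakly in $W^{1,2}_{\rm loc}$ and
strongly in $L^2_{\rm loc}$. The limit $U$ has finite $W^{1,2}$ norm. By
Lemma~\ref{l:uniform}(c) and H\"older's inequality,
\[
\|U^n\|_{L^2(|z|\le\delta)}\le C\delta\qquad\text{whenever }\e_n<\delta .
\]
Hence $\|U\|_{L^2}=1$, the integrals occurring in $B_i$ converge, and $L_0U=0$
weakly away from the singular points. Points have zero $W^{1,2}$-capacity, so
the equation holds weakly on all of $M$. By elliptic regularity in the orbifold
charts, $U$ is smooth. This contradicts Lemma~\ref{l:L0}.
\end{proof}

By Lemma~\ref{l:error}, the errors in the last three equations are of size one
on the bubbles, and we cannot expect $dd^cf$, $dd^cv$ and $dd^cu$ to be small
there. The triangular form lets us discount them. Put
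$(t_1,t_2,t_3,t_4)=(1,\sqrt\e,\sqrt\e,\e)$ and
\begin{equation}\label{norms}
\|U\|_\cU=\|U\|+\|d\varphi\|+\sum_it_i\|dd^cU_i\|,\qquad
\|E\|_\cE=\sum_it_i\bigl(\|E_i\|+[E_i]_q\bigr).
\end{equation}
For fixed $\e$ these are norms on the invariant parts of $W^{k+2,2}$ and
$W^{k,2}$.

\begin{proposition}\label{p:inverse}
$L$ is invertible, and $\|U\|_\cU\le C\|LU\|_\cE$.
\end{proposition}

\begin{proof}
Let $E=LU$, $n_0=\|U\|+\|d\varphi\|$ and $n_2=\sum t_i\|dd^cU_i\|$. By
Lemma~\ref{l:energy},
\[
[U]_2+[dU]_2\le C\e^{-m}\|E\|_{L^q}=C\e\,[E]_q\le C\|E\|_\cE .
\]
So Lemma~\ref{l:uniform}(b) gives $n_0\le C\|E\|_\cE+C\e\,n_2$. Next,
$t_i\le t_j$ for $j<i$. Hence \eqref{L} and Lemma~\ref{l:uniform}(a) give
\[
t_i\|dd^cU_i\|\le C\Bigl(t_i\|E_i\|+\sum_{j<i}t_j\|dd^cU_j\|+n_0\Bigr).
\]
By induction on $i$, $n_2\le C(\|E\|_\cE+n_0)$. For small $\e$ the two
inequalities give the estimate. As $L$ has index zero, it is invertible.
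\end{proof}

\subsection{Non-linear analysis}
Write $\cF(U)=\cF(0)+LU+Q(U)$. We claim that
\begin{equation}\label{nonlinear}
\|\cF(0)\|_\cE\le C\sqrt\e,\qquad
\|Q(U)-Q(U')\|_\cE\le C\bigl(\|U\|_\cU+\|U'\|_\cU\bigr)\|U-U'\|_\cU,
\end{equation}
for $U,U'$ in the unit ball of $\|\cdot\|_\cU$.

Since $r\le C\sqrt r=C\sqrt{\e/x}$, Lemma~\ref{l:error} gives
$t_i\cF_i(0)=O(\sqrt\e\,x^{2m-1/2})$ for all $i$. The function $|w|^{1/2-2m}$ is
in $L^2$ and in $L^q$ at infinity, because $2m-\frac12>m+1$. This proves the
first inequality.

For the second, expand $e^{-2f}$ in its power series. Then $Q_i$ is a sum of
monomials of degree at least two, with $O(1)$ coefficients. Each factor
$dd^cU_j$ has norm at most $t_j^{-1}\|U\|_\cU$, and every other factor has norm
at most $C\|U\|_\cU$. By \eqref{F}:
\begin{itemize}
\item a monomial of $Q_1$ contains none of $dd^cf,dd^cv,dd^cu$;
\item a monomial of $Q_2$ or $Q_3$ contains at most one factor $dd^cf$ or
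$dd^cv$, and no $dd^cu$;
\item a monomial of $Q_4$ contains either a single $dd^cu$, or at most two
factors among $dd^cf,dd^cv$.
\end{itemize}
In each case the product of the $t_j^{-1}$ is at most $t_i^{-1}$. The second
inequality now follows from \eqref{algebra}, which also sums the series.

\begin{proof}[Proof of existence in Theorem~\ref{thm:gluing}]
By Proposition~\ref{p:inverse} and \eqref{nonlinear}, the map
$U\mapsto-L^{-1}(\cF(0)+Q(U))$ is a contraction of a ball
$\{\|U\|_\cU\le C\sqrt\e\}$. Its fixed point $U_\e$ solves $\cF(U_\e)=0$. By
\eqref{algebra},
\[
|dd^c\varphi|+|u|\le C\sqrt\e .
\]
Hence $\hat\omega_\e=\omega_\e+dd^c\varphi$ is positive, and
$R\ge\min R_0-C\sqrt\e>0$.

We have $U_\e\in W^{k+2,2}\subset C^{2,1/2}$. The first equation is a
Monge--Amp\`ere equation for $\varphi$. Each later one is a linear elliptic
equation for its own unknown, up to terms of lower order and terms involving the
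earlier unknowns. Applying Schauder theory to them in turn, and repeating,
shows that $U_\e$ is smooth. By \eqref{system}, $R$ is the scalar curvature of
$\hat\omega_\e$, and $\cZ^{\hat\beta}(\hat\omega_\e)$ is the Hamiltonian $\cZ$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For later use, note that
Proposition~\ref{p:inverse} and \eqref{nonlinear} also give
\begin{equation}\label{unique}
\|U-U'\|_\cU\le C\|\cF(U)-\cF(U')\|_\cE
\end{equation}
on a ball about $0$ whose radius does not depend on $\e$. In particular, for
small $\e$ the solution $U_\e$ does not depend on $k$.

\section{Polyhomogeneity: end of the proof of Theorem~\ref{thm:gluing}}
\label{s:phg}

\subsection{The model problems}
A \emph{term of degree $j\in\Z$} on $\C^m\setminus\{0\}$ is a finite sum of
functions $|w|^j(\log|w|)^lY(w/|w|)$, with $l\ge0$ and $Y$ smooth. An
\emph{expansion}, at infinity or at the origin, is an asymptotic series of such
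terms which may be differentiated. We use three classical facts. In the last
two, decay estimates include all derivatives.
\begin{itemize}
\item[(i)] The Euclidean Laplacian $\Delta_e$ maps the terms of degree $j$ onto
those of degree $j-2$. This follows by separation of variables.
\item[(ii)] Let $F$ have polynomial growth, and let $\Delta_eF=O(|w|^{-n-2})$
near infinity with $n\notin\Z$. Then $F$ is a finite sum of homogeneous harmonic
functions plus $O(|w|^{-n})$; see \cite[\S1]{Bartnik}.
\item[(iii)] If $E=O(|w|^{\delta-2})$ on $X_p$ with $2-2m<\delta<0$, then
$\Delta_pV=E$ has a unique solution $V=O(|w|^\delta)$
\cite[Theorem~8.3.5]{Joyce}. Here $\Delta_p$ is the Laplacian of $\omega_p$.
\end{itemize}

\begin{lemma}\label{l:models}
\begin{itemize}
\item[(a)] $\psi_p$ has an expansion at infinity.
\item[(b)] If $E$ is smooth on $X_p$, with an expansion starting in degree
$-2m$, then $\Delta_pV=E$ has a unique decaying solution, and it has an
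expansion starting in degree $2-2m$.
\item[(c)] Let $E$ be invariant and smooth on the regular part of $M$, with
expansions at the singular points starting in degree $1-2m$. Then $L_0V=E$ has
an invariant solution there, with expansions starting in degree $3-2m$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{volume}, $\Delta_e\psi_p$ is a polynomial in $dd^c\psi_p$ with no
constant or linear term. So an expansion of $\psi_p$ to some order gives, by
(i) and (ii), one to a higher order. This proves (a). For (b), take the solution
given by (iii) for $\delta$ close to $2-2m$, and iterate in the same way in
$\Delta_eV=E+(\Delta_e-\Delta_p)V$.

For (c), omit at first the integral terms of $L_0$, which have smooth range.
Near $p$, what is left is a constant coefficient triangular operator with
$-\Delta_e$ on the diagonal, plus terms of higher degree. By (i) we can solve
the equation term by term. Sum the resulting series asymptotically, cut it off
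and average it over $K$. The remaining error is smooth on $M$, and
Lemma~\ref{l:L0} removes it.
\end{proof}

\begin{remark}\label{r:decay}
For $m\ge3$, the statement in \cite{ALLR} only asks for
$\psi_p=O(|w|^{4-2m})$. Then \eqref{volume} gives
$\Delta_e\psi_p=O(|w|^{4-4m})$, and (ii) gives \eqref{ale}.
\end{remark}

\subsection{A formal solution}
Let $\cM$ be the manifold with corners obtained by adding two faces to
$\hM\times(0,\e_0)$, as in \cite{ALLR}. The face $\{x=0\}$ is $M$ with each
singular point replaced by its link. The face $\{r=0\}$ is the union of the
radial compactifications of the $X_p$. Near the corner, $(r,x,z/|z|)$ are
coordinates.

Let $\cA^{a,b}$ be the space of polyhomogeneous functions on $\cM$ whose
expansions involve only $r^j(\log r)^l$ and $x^{j'}(\log x)^{l'}$, with integers
$j\ge a$ and $j'\ge b$. For forms we use coefficients in the coframe
$dz=\e\,dw$. Indices add under products, and $d$ maps $\cA^{a,b}$ to
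$\cA^{a-1,b}$. By Lemma~\ref{l:models}(a), all coefficients of $\cF$ lie in
$\cA^{0,0}$.

The integral over $\hM$ of $F\in\cA^{a+2,b}$ has an expansion in powers of $\e$
and $\log\e$ \cite{Melrose}. The face $\{x=0\}$ contributes from order $\e^b$
on, and the face $\{r=0\}$ from order $\e^{a+2+2m}$ on. So for $b\le a+2m$ the
integral lies in $\cA^{b,b}$, and its leading part is the integral over $M$ of
the leading part of $F$.

\begin{proposition}\label{p:formal}
There is an invariant $U^\infty\in\cA^{2,2m}$, with
$\varphi^\infty\in\cA^{3,2m}$, such that $\cF(U^\infty)$ vanishes to infinite
order on $\partial\cM$.
\end{proposition}

\begin{proof}
Suppose that $U\in\cA^{2,2m}$, $\varphi\in\cA^{3,2m}$ and
$\cF(U)\in\cA^{a,b}$ with $b=a+2m$. By Lemma~\ref{l:error}, we can start with
$U=0$ and $a=0$. We raise $a$ and then $b$ by one.

\emph{The face $\{r=0\}$.} We correct $U_1,U_2,U_3,U_4$ in turn. Since $r=\e/x$,
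the leading part of $\cF_i(U)$ at this face is a finite sum
$\sum_l\e^a(\log\e)^lE_l(w)$, and the expansion of $E_l$ starts in degree $-2m$.
Solve $\Delta_pV_l=E_l$ by Lemma~\ref{l:models}(b), and add to $U_i$ the function
\[
(1-\chi(|z|))\sum_l\e^{a+2}(\log\e)^lV_l(w)\ \in\ \cA^{a+2,b}.
\]
For $i\ge2$, the expression $\cF_i$ is affine in $dd^cU_i$, with coefficient
$\omega^{[m-1]}=(\e^2\omega_p)^{[m-1]}$ modulo $\cA^{1,0}$. For $i=1$, a
correction is needed only when $a\ge1$, by Lemma~\ref{l:error}, and then the
non-linear terms lie in $\cA^{a+1,b}$. In either case the new $\cF_i$ lies in
$\cA^{a+1,b}$. The $\cF_j$ with $j<i$ do not involve $dd^cU_i$, so they stay in
$\cA^{a+1,b}$. Those with $j>i$ stay in $\cA^{a,b}$. After four steps,
$\cF(U)\in\cA^{a+1,b}$.

\emph{The face $\{x=0\}$.} The leading part of $\cF(U)$ at this face is now
$\sum_l\e^b(\log\e)^lE_l$, where the $E_l$ are defined on the regular part of
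$M$, with expansions starting in degree $1-2m$. Solve $L_0V_l=-E_l$ by
Lemma~\ref{l:models}(c), and add to $U$
\[
\chi_\e\sum_l\e^b(\log\e)^lV_l\ \in\ \cA^{a+3,b}.
\]
Since $U$ vanishes on this face, the leading part of $\cF(U)$ changes by $L_0$
applied to that of the correction. Hence the new $\cF(U)$ lies in
$\cA^{a+1,b+1}$.

Let $U^\infty$ be an asymptotic sum of all the corrections.
\end{proof}

\subsection{End of the proof}
Up to logarithms, $U^\infty$, $d\varphi^\infty$ and $dd^c\varphi^\infty$ are
$O(rx^{2m})$, and $dd^cU^\infty=O(x^{2m})$. So $\|U^\infty\|_\cU\to0$, by the
computation used for $\cF(0)$ in \eqref{nonlinear}. By \eqref{unique}, the
difference $W_\e=U_\e-U^\infty$ satisfies $\|W_\e\|_\cU=O(\e^\infty)$, for every
$k$.

It remains to bound the derivatives in $\e$. The function $W_\e$ solves
$G(\e,W):=\cF(U^\infty+W)=0$ on the fixed manifold $\hM$. By
Proposition~\ref{p:inverse} and \eqref{nonlinear}, $d_WG$ has a uniformly bounded
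inverse at $W_\e$. So $W_\e$ is smooth in $\e$, by the implicit function theorem.
The vector field $\e\partial_\e$ extends to $\cM$ and is tangent to its faces.
Hence every derivative of $G$ is bounded by a power of $1/\e$, while
$\partial_\e^jG(\e,0)=O(\e^\infty)$. Differentiating $G(\e,W_\e)=0$ repeatedly
gives $\partial_\e^jW_\e=O(\e^\infty)$ for all $j$, by induction.

Thus $W_\e$ vanishes to infinite order on $\partial\cM$, and
$\hat\omega_\e-\omega_\e\in\cA^{1,2m}$. This proves that $\hat\omega_\e$ is
polyhomogeneous and converges smoothly to $\omega_0$ on compact sets away from
the exceptional locus. \qed

\end{document}
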